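\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage{hyperref}
\tcbset{colback=gray!10,colframe=black,boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\slot}{\operatorname{slot}}
\newcommand{\idx}{\operatorname{idx}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\clip}[1]{\left\langle #1\right\rangle}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\PPAD}{\mathsf{PPAD}}
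\newcommand{\PPAk}[1]{\mathsf{PPA}\textnormal{-}#1}
\newcommand{\Kneser}{\textnormal{\textsc{Kneser}}}
\newcommand{\Lonely}{\textnormal{\textsc{Lonely}}}
\newcommand{\CDiv}[1]{\textnormal{\textsc{Con-}}#1\textnormal{\textsc{-Division}}}
\newcommand{\CD}[2]{\CDiv{#1}[<#2]}
\newcommand{\kriz}{K\v{r}\'{\i}\v{z}}

\begin{document}

\title{{\bf The Complexity of Non-Trivial Consensus Division\\ with a Fixed Number of Agents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haviv (ITCS,~2024) proved that for every prime $p$, the $\Kneser^p$ problem with subset queries reduces to consensus division into $p$ pieces for normalized monotone valuations, with error below $1$ if $p=2$ and below $1/2$ if $p$ is odd. We show that $\Kneser^p$ can be replaced by an arbitrary problem of $\PPAk{p}$, that error below $1$ suffices for all primes, and that the number of agents can be a constant. Thus, finding {\em any non-trivial} approximation of a consensus division for a fixed number of monotone agents is $\PPAk{p}$-complete. More generally, the problem with $r$ pieces is $\PPAk{r}$-hard for every integer $r \geq 2$. This holds for a constant number of unordered items, and it persists when a number of additional cuts proportional to the number of agents is allowed. We also give, for every $r$, a direct reduction from $\Kneser^r$ that makes no subset queries and has a polynomial Lipschitz parameter.
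\end{abstract}

\section{Introduction}

This paper studies how hard it is to divide a resource into $r$ pieces so that no agent regards one piece as worthless and another as worth everything. This is the weakest approximation of a consensus division that one can ask for. Haviv~\cite{Haviv} related such weak approximations to the search problems associated with Kneser hypergraphs. We strengthen his reductions to completeness results. We begin with the two families of problems and with what is known about their complexity.

\paragraph{Kneser hypergraphs.}
The hypergraph $K^r(\calF)$ has the members of a set family $\calF$ as vertices, and every $r$ pairwise disjoint members form a hyperedge. Extending theorems of Lov\'asz~\cite{Lovasz} and of Alon, Frankl, and Lov\'asz~\cite{AFL}, \kriz~\cite{Kriz} bounded its chromatic number from below by $\cd_r(\calF)/(r-1)$. Here $\cd_r(\calF)$ is the least number of elements whose removal from the ground set allows the rest to be split into $r$ parts, none of which contains a member of $\calF$. In the $\Kneser^r$ problem, a circuit colors the $k$-subsets of $[n]$ with fewer colors than this bound, and one has to find a monochromatic hyperedge. In the variant {\em with subset queries}, a second circuit reports whether a given set contains a vertex of a given color.

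\paragraph{Consensus division.}
Let $m$ agents have valuations $v_1,\ldots,v_m$ on subsets of $[0,1]$. A consensus division is a partition into pieces $A_1,\ldots,A_r$ such that every agent gives all the pieces the same value. One with $(r-1)m$ cuts exists for non-atomic probability measures~\cite{Alon}, and if $r$ is prime, for arbitrary continuous valuations~\cite{SS,FHSZ21}. The problem $\CD{r}{\eps}$ asks for a partition with that many cuts satisfying $|v_i(A_t)-v_i(A_{t'})|<\eps$ for all $i,t,t'$. Our valuations are monotone and {\em normalized}, that is, their values lie in $[0,1]$. Hence the problem is vacuous for $\eps>1$. Its solutions for $\eps=1$ are called {\em non-trivial}.

\paragraph{Computational aspects.}
The class $\PPAk{p}$ of Papadimitriou~\cite{Papa} captures existence proofs by counting modulo a prime $p$, and $\PPAk{2}$ is denoted by $\PPA$. The classes $\PPAk{r}$ for general $r$ were studied in~\cite{Hollender,GKSZ}. By the results there, a problem is $\PPAk{r}$-hard if it is $\PPAk{p}$-hard for every prime divisor $p$ of $r$.

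For two pieces and additive valuations, approximate consensus division is $\PPA$-complete~\cite{FG}, even for a constant error~\cite{DFHM}. Liu, Xing, and Yan~\cite{LXY} showed that it is $\PPA$-complete for error below $1/3$ and lies in $\PPAD$ for error $1/3$. For additive valuations and any $r$, a non-trivial solution can be found in polynomial time~\cite{AG}. The result closest to ours is due to Deligkas, Filos-Ratsikas, and Hollender~\cite{DFH}: with two pieces and monotone valuations, the approximate problem is $\PPA$-complete for three agents and is in polynomial time for two. Goldberg et al.~\cite{GHIMS} considered unordered items in place of an interval. In that model, they solved the additive case in polynomial time and proved $\PPAD$-hardness for two pieces and monotone valuations.

For more pieces, Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis proved membership in $\PPAk{p}$ for primes $p$~\cite{FHSZ21}, and $\PPAD$-hardness for three pieces with an exponentially small error~\cite{FHSZ23}. We know of no $\PPAk{p}$-hardness result for an odd prime $p$, at any precision, with a fixed number of agents or with unordered items. For large errors, the main theorem of~\cite{Haviv} is the following.

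\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{Haviv}}]\label{thm:Haviv}
For every prime $p$, the $\Kneser^p$ problem with subset queries is polynomial-time reducible to $\CD{p}{\eps}$ on normalized monotone functions, where $\eps=1$ if $p=2$ and $\eps=\frac12$ otherwise.
\end{theorem}

\subsection{Our Contribution}

Our main result replaces the source of this reduction by the entire class $\PPAk{p}$, takes the largest meaningful error, and bounds the number of agents by a constant.

\begin{theorem}\label{thm:main}
For every integer $r\geq 2$ there exists a constant $K(r)$, such that the following holds for all fixed integers $c \geq 0$ and $m \geq K(r)\cdot(c+1)$. The $\CD{r}{1}$ problem on $m$ normalized monotone functions is $\PPAk{r}$-hard, even when $(r-1)m+c$ cuts are allowed. If $r$ is prime, then it is $\PPAk{r}$-complete.
\end{theorem}

Since $\Kneser^p$ lies in $\PPAk{p}$~\cite[Theorem~1.4]{Haviv}, Theorem~\ref{thm:main} implies Theorem~\ref{thm:Haviv}, with $\eps=1$ and without subset queries. We prove the hardness already for a constant number of unordered items (see Theorem~\ref{thm:items}). The instances that we construct have solutions for every $r$, prime or not.

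For $r=2$ and $c=0$, hardness on the interval can also be derived from~\cite{DFH}, by replacing each valuation $v(A)$ with a steep function of $v(A)-v([0,1]\setminus A)$. This works because one piece determines the whole partition. For $r \geq 3$ it does not, and this is the main difficulty: a valuation sees a single piece, whereas the hard instances of Borsuk--Ulam type problems are functions of all the pieces together.

We overcome this by forcing the pieces to learn about each other. Following the usual design of such reductions~\cite{FG}, most agents own a private block that uses up the cuts they contribute. In our blocks, the cuts link the pieces along a tree, and a piece can read a number determined by a leaf adjacent to it. We have no control over the tree, so we can only guarantee that {\em some} piece learns something. A few further agents, however, force all pieces to learn {\em equally much}. We show that the pieces then fall into groups of a common size $d \geq 2$ whose members know each other. For a prime $r$ there is a single group, and for a general $r$ we repeat the argument with the groups in the role of the pieces.

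The valuations in Theorem~\ref{thm:main} have an exponential Lipschitz parameter $L$, as do those of~\cite{DFH}. This is to be expected, since for a fixed $m$ and a prime $r$, exhaustive search takes time polynomial in $L$. The valuations in Theorem~\ref{thm:Haviv} have a polynomial Lipschitz parameter. Our second result improves that theorem while keeping this feature.

\begin{theorem}\label{thm:KneserIntro}
For every integer $r \geq 2$, the $\Kneser^r$ problem, without subset queries, is polynomial-time reducible to $\CD{r}{1}$ on normalized monotone functions with a polynomially bounded Lipschitz parameter.
\end{theorem}

The constant $K(r)$ in our proof is very large. For $r \geq 3$, we do not determine the least number of agents for which hardness holds, nor whether it holds for a given $m$ and arbitrarily many cuts.

\subsection{Outline}

Section~\ref{sec:prelim} defines the problems and gives a general way to build monotone valuations. Section~\ref{sec:Kneser} proves Theorem~\ref{thm:KneserIntro} for general set families. The hardness part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:hard}, and the membership part in Section~\ref{sec:member}.

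\section{Preliminaries}\label{sec:prelim}

We write $\clip{s}=\min(1,\max(0,s))$ for a real $s$, and apply this to vectors coordinatewise. The fractional part of $s$ is $\{s\}$, and $\|\cdot\|$ is the maximum norm. The circle $\T=\R/\Z$ carries its usual distance $\dist$. The Lebesgue measure is denoted by $\mu$. The following definition is that of~\cite{Haviv}, stated for every $r$.

\begin{tcolorbox}
\begin{definition}[Non-Trivial Consensus Division]\label{def:CD}
An instance of $\CD{r}{1}$ consists of a number $L$, in binary, and of Turing machines $v_1,\ldots,v_m$ that evaluate finite unions of rational intervals. The machines are supposed to be normalized and monotone, to satisfy $|v_i(E)-v_i(E')|\leq L\cdot\mu(E\triangle E')$, and to halt within a fixed polynomial time bound. A solution is either a violation of one of these properties, or a partition $A_1,\ldots,A_r$ of $[0,1]$ with at most $(r-1)m$ cuts, such that no $i,t,t'$ satisfy $v_i(A_t)=1$ and $v_i(A_{t'})=0$.
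\end{definition}
\end{tcolorbox}
\noindent
We take the time bound to be a sufficiently large polynomial. The instances constructed in this paper then have no violations. Our hardness proof starts from the next problem, which is $\PPAk{p}$-complete for every prime $p$~\cite{GKSZ,Hollender}.

\begin{tcolorbox}
\begin{definition}[The $\Lonely_p$ Problem]
The input is an integer $N$ not divisible by $p$, in binary, and a circuit computing a map $\pi$ from $\{0,\ldots,N-1\}$ to itself. An element is {\em good} if it lies on a cycle of $\pi$ of length exactly $p$, and {\em bad} otherwise. The goal is to find a bad element.
\end{definition}
\end{tcolorbox}

It will be convenient to work with unordered items, as in~\cite{GHIMS}. An {\em allocation} of $n$ items is a tuple $x=(x^1,\ldots,x^r)$ of vectors in $[0,1]^n$ whose sum is the all-one vector. The {\em owners} of an item $j$ are the pieces $t$ with $x^t_j>0$. An item with $k$ owners counts as $k-1$ {\em cuts}. An allocation is {\em non-trivial} for functions $u_1,\ldots,u_m:[0,1]^n\to[0,1]$ if no $i,t,t'$ satisfy $u_i(x^t)=1$ and $u_i(x^{t'})=0$.

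Such functions define valuations on the interval by
\begin{equation}\label{eq:interval}
v_i(E)=u_i(x^E),\qquad\text{where }\ x^E_j=n\cdot\mu\big(E\cap(\tfrac{j-1}{n},\tfrac jn)\big).
\end{equation}
Lipschitz constants of functions on $[0,1]^n$ refer to the $\ell_1$ norm. If $u_i$ is monotone and $L$-Lipschitz, then $v_i$ is monotone with Lipschitz parameter $nL$. A non-trivial partition of the interval yields a non-trivial allocation with no more cuts. It therefore suffices to describe our reductions in terms of items.

We say that real numbers $s_1,\ldots,s_r$ are {\em $\eta$-one-sided} if all of them are at most $\eta$ or all of them are at least $-\eta$. We will repeatedly use the following observation.
\begin{equation}\label{eq:zerosum}
\text{If $s_1,\ldots,s_r$ are $\eta$-one-sided and sum to $0$, then $|s_t|\leq r\eta$ for all $t$.}
\end{equation}
The next lemma imposes one-sidedness on arbitrary Lipschitz functions. The idea of spending one agent to obtain monotonicity is from~\cite{DFH}.

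\begin{lemma}\label{lem:agents}
Let $g(z)=\sum_{j=1}^n a_j(z_j-\frac1r)$ with $a_j\in(0,1]$, let $G_1,\ldots,G_{m-1}:[0,1]^n\to\R$ be $L$-Lipschitz with $L\geq1$, and let $\eta>0$. Put $\lambda=L/\min_j a_j$ and
\[ u_i=\clip{\frac12+\frac{G_i+\lambda g}{\eta}}\quad\text{for }i<m,\qquad u_m=\clip{\frac12+\frac{r\lambda g}{\eta}}.\]
Then $u_1,\ldots,u_m$ are monotone and $(r\lambda/\eta)$-Lipschitz. In every allocation $x$ that is non-trivial for them, $|g(x^t)|\leq\eta$ for all $t$, and the numbers $G_i(x^1),\ldots,G_i(x^r)$ are $\eta$-one-sided for all $i<m$.
\end{lemma}

\begin{proof}
The slope of $\lambda g$ in each coordinate lies between $L$ and $\lambda$, which gives the first assertion. Non-triviality for $u_m$ implies that the numbers $\lambda g(x^t)$ are $\frac{\eta}{2r}$-one-sided. They sum to $0$, so $|\lambda g(x^t)|\leq\eta/2$ by~\eqref{eq:zerosum}. Non-triviality for $u_i$ implies that the numbers $G_i(x^t)+\lambda g(x^t)$ are $\frac\eta2$-one-sided, and the lemma follows.
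\end{proof}

\section{Reduction from \texorpdfstring{$\Kneser^r$}{Kneser-r} without Subset Queries}\label{sec:Kneser}

Following~\cite{Haviv}, a sequence of families $\calF_\alpha$ of non-empty subsets of $[n_\alpha]$ is {\em polynomially computable} if in time polynomial in $n_\alpha$ one can test membership in $\calF_\alpha$, and find a member of $\calF_\alpha$ inside a given set or report that there is none. The families of all $k$-subsets of $[n]$ form such a sequence, so Theorem~\ref{thm:KneserIntro} is a special case of the following.

\begin{theorem}\label{thm:Kneser}
Let $r\geq2$, and let $(\calF_\alpha)$ be polynomially computable. The problem of finding a monochromatic hyperedge of $K^r(\calF_\alpha)$, given $\alpha$ and a circuit that colors $\calF_\alpha$ with $m<\cd_r(\calF_\alpha)/(r-1)$ colors, is polynomial-time reducible to $\CD{r}{1}$ with $m+1$ agents and a Lipschitz parameter polynomial in $n_\alpha$.
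\end{theorem}

\begin{proof}
Put $n=n_\alpha$, and note that $m \leq n$. The items are the elements of $[n]$ and a set $b$ of $r-1$ additional items. For a vector $z$ and $\theta\in(\frac12,1)$, search for a member of $\calF_\alpha$ inside $\{j\in[n] : z_j>\theta\}$. Let $f_i(z)$ be twice the measure of the set of those $\theta$ for which the search returns a member of color $i$. The function $f_i$ can be evaluated with at most $n+1$ searches. It is $2$-Lipschitz, because changing one coordinate by $\delta$ affects a set of thresholds of measure at most $\delta$. Apply Lemma~\ref{lem:agents} to
\[ g(z)=\sum_{j\in b}\Big(z_j-\frac1r\Big)+\frac{1}{4rn}\sum_{j\in[n]}\Big(z_j-\frac1r\Big),\qquad G_i=f_i-\frac1{2m}\quad(i\in[m]),\qquad \eta=\frac1{4rm}.\]
This gives $m+1$ valuations with a polynomial Lipschitz parameter.

Let $x$ be a non-trivial allocation with at most $(r-1)(m+1)$ cuts. Since $g(x^t)\leq\eta$, every piece satisfies $\sum_{j\in b}x^t_j\leq\frac{r-1}{r}+\frac1{2r}<1$. Hence every item of $b$ is cut, and at most $(r-1)m<\cd_r(\calF_\alpha)$ items of $[n]$ are cut. Some piece $t$ is thus the only owner of all the elements of a member of $\calF_\alpha$. Then $\sum_i f_i(x^t)=1$, so $G_i(x^t)\geq\frac1{2m}>\eta$ for some $i$. By one-sidedness, $f_i(x^s)\geq\frac1{2m}-\eta>0$ for every piece $s$. The evaluation of $f_i(x^s)$ therefore finds a member of color $i$ inside $\{j : x^s_j>\frac12\}$. These $r$ members are pairwise disjoint, as required.

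For a prime $r$, the instance has a solution by~\cite{FHSZ21}. To ensure this for every $r$, we allow each piece to present a monochromatic hyperedge directly. Add $r^2n$ pairs of items, arranged in $r$ rows of $rn$ pairs, and then $r^4n$ filler items. Include all new items in the second sum of $g$, and replace the factor $\frac1{4rn}$ by $\frac1{4rn'}$, where $n'$ is the number of items in that sum. If in every pair of a row one coordinate of $z$ exceeds the other, the row spells $rn$ bits, which we read as $r$ subsets of $[n]$. When these form a monochromatic hyperedge, let the {\em score} of the row be the least absolute difference within its pairs. In all other cases the score is $0$. Multiply each $G_i$ by one minus the largest score. The products are $3$-Lipschitz and efficiently computable. If some piece has a positive score, we read off a solution, and otherwise the argument above applies. Finally, a monochromatic hyperedge exists by~\cite{Kriz}. Let piece $t$ spell it in row $t$ using whole items, and give the other items of that row to piece $t+1$ (cyclically). Give the items of $[n]$ to one piece, and use $2(r-1)$ cuts to divide $b$ equally and to equalize the second sum by means of the fillers. In this allocation, all values equal $\frac12$.
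\end{proof}

\section{Hardness for a Fixed Number of Agents}\label{sec:hard}

In this section we prove the following statement about unordered items.

\begin{theorem}\label{thm:items}
For every $r\geq2$ there exists $K(r)$, such that for all $c\geq0$ and $m\geq K(r)(c+1)$ and every prime $p$ dividing $r$, there exists an integer $n$ with the following property. Every instance $(N,\pi)$ of $\Lonely_p$ defines monotone $N^{O(1)}$-Lipschitz functions $u_1,\ldots,u_m:[0,1]^n\to[0,1]$, computable in polynomial time given the instance, such that
\begin{enumerate}
\item the valuations~\eqref{eq:interval} admit a consensus division with $r$ cuts, and
\item from every rational non-trivial allocation with at most $(r-1)m+c$ cuts, a bad element can be found in polynomial time.
\end{enumerate}
\end{theorem}

Throughout the section, $r,p,c,m$ are fixed, and a {\em constant} is a quantity that depends only on them. Fix an instance $(N,\pi)$. By taking several disjoint copies of it, we may assume that $N\equiv-1\pmod p$ and $N \geq 2$.

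\subsection{From \texorpdfstring{$\Lonely_p$}{Lonely-p} to an Equivariant Map}

An equivariant map of the circle to itself is not null-homotopic. The first lemma gives a null-homotopy that fails only in places that reveal a bad element. It is a variant of the planar Borsuk--Ulam problem shown to be $\PPAk{p}$-complete in~\cite{FHSZ21}, and we give a direct construction. For $w\in[0,1]$, put $\idx(w)=\min(\lfloor N(1-w)\rfloor,N-1)$.

\begin{lemma}\label{lem:phi}
There is a polynomial-time computable map $\varphi:\T\times[0,1]\to\T$ such that
\begin{enumerate}
\item $\varphi(\theta,1)=0$ and $\varphi(\theta+\frac1p,0)=\varphi(\theta,0)+\frac1p$ for all $\theta$,
\item $\varphi(\theta,\cdot)$ is $N$-Lipschitz for all $\theta$, and
\item $\varphi(\cdot,w)$ is $pN$-Lipschitz whenever $\idx(w)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the least element of a cycle of length $p$ its {\em leader}. Every good element is uniquely of the form $k=\pi^i(a)$ with $a$ a leader and $0\leq i<p$, and we put $\slot(k)=iN+a$. Let $A_k(\theta)=\clip{pN\theta-\slot(k)}$ if $k$ is good, and $A_k(\theta)=0$ if $k$ is bad. For $\theta,w\in[0,1]$, define
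\[ \widetilde\varphi(\theta,w)=\sum_{k=0}^{N-1}\clip{N(1-w)-k}\cdot\big(A_k(\theta)-\clip{N\theta-k}\big),\]
and let $\varphi(\theta,w)=\widetilde\varphi(\{\theta\},w) \bmod 1$. The $k$th term is an integer unless $k=\idx(w)$, or $k=\lfloor N\theta\rfloor$, or $\slot(k)=\lfloor pN\theta\rfloor$. These terms can be identified and evaluated with a constant number of calls to $\pi$.

For $w=1$ all terms vanish. For $w=0$ the sum is $\sum_kA_k(\theta)-N\theta$. Modulo $1$, the first part equals $\{pN\theta\}$ if $\lfloor pN\theta\rfloor \bmod N$ is a leader, and $0$ otherwise, so it has period $\frac1p$. As $-N\equiv1 \pmod p$, Item~1 follows.

As $w$ varies, only one term changes at a time, at rate at most $N$. This gives Item~2. As $\theta$ varies, at most one $A_k$ and one $\clip{N\theta-k}$ change at a time, so the slope of $\widetilde\varphi(\cdot,w)$ lies in $[-N,pN]$. Moreover, $\widetilde\varphi(0,w)=0$, and $\widetilde\varphi(1,w)=-\sum_{k\text{ bad}}\clip{N(1-w)-k}$ is an integer if $\idx(w)$ is good. This gives Item~3.
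\end{proof}

We now iterate $\varphi$ to map a space of any constant dimension to the circle, in the spirit of the construction of Conner and Floyd~\cite{CF}. A tuple of vectors is {\em separated} if every two of them are at distance at least $\frac12$.

\begin{lemma}\label{lem:F}
For every constant $n_0$ there are $L_F=N^{O(1)}$ and a polynomial-time computable map $F$ from the separated $p$-tuples of vectors in $[0,1]^{n_0}$ to $\T$, with the following properties.
\begin{enumerate}
\item $F(y_1,\ldots,y_{p-1},y_0)=F(y_0,\ldots,y_{p-1})-\frac1p$.
\item Given a rational separated tuple $y$, one can in polynomial time either find a bad element, or conclude that $\dist(F(y),F(y'))\leq L_F\cdot\delta$ whenever $y'$ is separated and $\max_a\|y_a-y'_a\|\leq\delta\leq\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_S$ list the points of $\{0,\frac18,\ldots,1\}^{n_0}$. Put $w_k=\clip{2-16\min_a\|y_a-\xi_k\|}$, and note that $w_k=1$ for some $k$. If $w_k>0$, then exactly one index $a\in\Z_p$ satisfies $\|y_a-\xi_k\|<\frac18$, and we denote it by $a_k$. If $w_k=0$, let $a_k$ be arbitrary. Define
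\[ \theta_0=0,\qquad \theta_k=\varphi\big(\theta_{k-1}-\tfrac{a_k}{p},\,w_k\big)+\tfrac{a_k}{p},\qquad F(y)=\theta_S.\]
By Item~1 of Lemma~\ref{lem:phi}, the arbitrary choices have no effect.

Rotating the tuple preserves every $w_k$ and decreases every $a_k$ by $1$. At an index $k$ with $w_k=1$ we have $\theta_k=a_k/p$, so $\theta_k$ decreases by $\frac1p$. By induction the same holds at all later indices, which proves Item~1.

For Item~2, test the elements $\idx(w_k)$, and suppose that they are all good. Use primes for the quantities associated with $y'$. If $w_k$ and $w'_k$ are both positive, then $\|y_{a_k}-y_{a'_k}\|<\frac14+\delta\leq\frac12$, so $a_k=a'_k$. In the other cases we may choose $a_k=a'_k$. Since $|w_k-w'_k|\leq16\delta$, Lemma~\ref{lem:phi} yields
\[\dist(\theta_k,\theta'_k)\leq pN\cdot\dist(\theta_{k-1},\theta'_{k-1})+16N\delta.\]
Hence $L_F=16((p+1)N)^S$ is as required.
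\end{proof}

\subsection{The Items and the Decoding Procedure}

We describe a procedure that assigns a {\em color} to the vector of a single piece. It works in $r$ rounds. At the start of a round, the piece holds an estimate of the sum of the vectors in its current group. It tries to recover the sums of other groups, and then merges with them.

\paragraph{Colors.}
Put
\[ H=2^r,\qquad D=3r\cdot r!,\qquad \kappa=\frac1{8r^3}.\]
Round $\sigma\in[r]$ is associated with the {\em levels} $\beta_\sigma,\ldots,\beta_\sigma+H$, where $\beta_\sigma=(r-\sigma)H$. A {\em profile} of the round is an array of numbers $d_{k,i}\in[r]$, indexed by its pairs of levels $i<k$. A triple $i<j<k$ is {\em stable} if $d_{k,j}=d_{j,i}=d_{k,i}$. The {\em selected pair} of the profile is the pair $(k,i)$ of its lexicographically first stable triple, or $(\beta_\sigma+1,\beta_\sigma)$ if there is no such triple. The {\em degree} of the profile is its entry at the selected pair. A {\em history} $\tau$ is a sequence of profiles for an initial segment of the rounds. Let $a(\tau)$ be the minimum of $r$ and the product of their degrees.

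A {\em table} is a function from the injections $\Z_p\to[d]$ to $\{0,\ldots,D-1\}$, for some $d\leq r$. A {\em color} consists of a history of length $r$ and a possibly empty table. Let $M$ be the number of colors, and put
\[ e=(r-1)(M+2)+c.\]
It is essential that $M$ is bounded in terms of $r$ alone. This allows us to choose the number of items as a function of $e$.

\paragraph{Items.}
The items are arranged in layers $0,\ldots,rH$. We let $n_h$ be the number of items in layers $0,\ldots,h$, and write $y|_h$ for the restriction of a vector $y$ to them. Layer $0$ consists of $n_0=2r(e+1)$ {\em loose} items. All other items come in {\em blocks} of $r-1$ items. For $\beta_\sigma<h\leq\beta_\sigma+H$, put
\[ q_h=2^rn_{h-1}+e,\qquad B_h=4^rq_h+e.\]
Layer $h$ contains, for every history $\tau$ of length $\sigma-1$, a {\em bank} of $B_h$ blocks. With the $b$th block of this bank we associate the affine form
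\[ \ell_b(y)=\kappa_h\sum_{j=1}^{n_{h-1}}b^j\Big(y_j-\frac{a(\tau)}{r}\Big),\qquad\text{where }\ \kappa_h=\frac{\kappa}{n_{h-1}B_h^{n_{h-1}}}.\]
Its coefficients sum to at most $\kappa$, so $|\ell_b|\leq\kappa$ on the unit cube and $|\ell_b(y)-\ell_b(y')|\leq\|y-y'\|$. By the Vandermonde determinant, any $n_{h-1}$ forms of one bank have independent linear parts. Hence there is a constant integer $\Lambda\geq2r^2$ such that for all $h$, all $\eps>0$, and all $y,y'\in\R^{n_{h-1}}$,
\begin{equation}\label{eq:Vandermonde}
|\ell_b(y)-\ell_b(y')|\leq4\eps\ \text{ for $n_{h-1}$ blocks of a bank in layer $h$}\quad\Longrightarrow\quad\|y-y'\|\leq\Lambda\eps.
\end{equation}

By induction on $h$, the ratio $n_h/(c+1)$ is bounded in terms of $r$. We can thus choose $K(r)$ so that the layers contain at most $K(r)(c+1)-M-2$ blocks. We add {\em idle} blocks outside the layers to make the number of blocks exactly $m-M-2$. Let $n$ be the total number of items.

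\paragraph{Precision.}
Take $F$ and $L_F$ from Lemma~\ref{lem:F}. For $\sigma\in[r+1]$, put $\rho_\sigma=\Lambda^{(\sigma-1)(H+2)}/Q$, where $Q=N^{O(1)}$ is an integer large enough that
\begin{equation}\label{eq:Q}
\rho_{r+1}\leq\min\Big(\kappa,\ \frac1{4M},\ \frac1{2DL_F}\Big).
\end{equation}
The procedure is applied to the points of the grid $\Gamma=\{0,\frac1Q,\ldots,1\}^n$.

\paragraph{Decoding one layer.}
Call a vector {\em pure} if at most $e$ of its loose coordinates lie in $[\frac1{2r},1-\frac1{2r}]$. Fix a bank in layer $h$, a vector $y\in[0,1]^{n_h}$, and $\eps>0$. For $k\in[r-1]$ and a set $J$ of $q_h$ items from distinct blocks of the bank, consider the polytope
\[ \Pi_{k,J}(y,\eps)=\Big\{w\in[0,1]^{n_{h-1}} : \big|y_j-\tfrac kr-k\cdot\ell_{b(j)}(w)\big|\leq2\eps\ \text{ for all }j\in J\Big\},\]
where $b(j)$ is the block of $j$. The list $\Dec_h(y,\eps)$ starts with $y|_{h-1}$. In addition, it contains the lexicographically first point of each non-empty $\Pi_{k,J}(y,\eps)$, provided that this point is pure.

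\paragraph{The procedure.}
Given $z\in\Gamma$, let $z^{(1)}=z|_{rH}$. Round $\sigma$ receives a vector $z^{(\sigma)}$ on layers $0,\ldots,\beta_\sigma+H$. It uses the banks of the history produced by the previous rounds, and acts as follows.
\begin{enumerate}
\item For every level $k$ of the round, let the list $\calL_{k,k}$ consist of $z^{(\sigma)}|_k$. For $h=k,\ldots,\beta_\sigma+1$, let $\calL_{k,h-1}$ be the concatenation of the lists $\Dec_h(y,\Lambda^{k-h+1}\rho_\sigma)$ over $y\in\calL_{k,h}$.
\item For levels $i<k$, scan $\calL_{k,i}$ and keep a vector if its loose part is at distance at least $\frac12$ from the loose parts of the vectors already kept. Stop if $r$ vectors have been kept. The numbers $d_{k,i}$ of kept vectors form the profile of the round.
\item Let $Y_\sigma(z)$ be the list of vectors kept for the selected pair, restricted to layers $0,\ldots,\beta_\sigma$. Put $z^{(\sigma+1)}=\big\langle\sum_{y\in Y_\sigma(z)}y\big\rangle$.
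\end{enumerate}
The color of $z$ consists of the resulting history and the following table. Take the first round $\sigma$ whose degree $d$ is divisible by $p$, let $y_1,\ldots,y_d$ be the loose parts of the vectors of $Y_\sigma(z)$, and map each injection $\iota:\Z_p\to[d]$ to
\[\big\lfloor D\cdot\{F(y_{\iota(0)},\ldots,y_{\iota(p-1)})\}\big\rfloor.\]
If there is no such round, the table is empty. The procedure solves a constant number of linear programs and evaluates $F$ a constant number of times, so it runs in polynomial time.

\subsection{The Valuations}

The {\em interpolation} of a function $f:\Gamma\to[-1,1]$ is the $2Q$-Lipschitz function
\[ y\mapsto\sum_{z\in\Gamma}f(z)\prod_{j=1}^n\max(0,1-Q|y_j-z_j|).\]
Its value at $y$ is a weighted average of $f$ over at most $2^n$ grid points within distance $1/Q$ of $y$. For a color $\gamma$, let $f_\gamma$ interpolate the indicator of the points of color $\gamma$. For a history $\tau$, let $f_\tau$ interpolate the indicator of the points whose history starts with $\tau$.

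Let $b$ be a block in a bank of a history $\tau$ of length $\sigma-1$. Let $\nu_b$ interpolate the function that equals $\ell_b(z^{(\sigma)})$ if the history of $z$ starts with $\tau$, and $0$ otherwise. The {\em message} of $b$ is
\[ \omega_b=\frac{\nu_b}{\max(f_\tau,\frac1{4M})}.\]
For an idle block we put $\omega_b=0$. In all cases $|\omega_b|\leq\kappa$. The {\em deficit} of a vector $y$ in a block $b$ is $\Delta_b(y)=\frac{r-1}{r}-\sum_{j\in b}y_j$. We consider the following $m-1$ functions:
\begin{equation}\label{eq:G}
\sum_{j=1}^{n_0}\Big(y_j-\frac1r\Big),\qquad f_\gamma(y)-\frac1{2M}\ \text{ for each color $\gamma$},\qquad \omega_b(y)-\Delta_b(y)\ \text{ for each block $b$}.
\end{equation}

To guarantee that a solution exists, we switch these functions off at vectors that display a bad element. For $s\in[0,1]$, let $k(s)=\lfloor N\{rs\}\rfloor$. Put $\psi(s)=1$ if $k(s)$ is good, and $\psi(s)=|2N\{rs\}-2k(s)-1|$ if it is bad. This function is $2rN$-Lipschitz. Let $G_1,\ldots,G_{m-1}$ be the functions~\eqref{eq:G} multiplied by $\prod_{j=1}^n\psi(y_j)$. They are $N^{O(1)}$-Lipschitz and computable in polynomial time. The valuations $u_1,\ldots,u_m$ are those given by Lemma~\ref{lem:agents} for $g(y)=\sum_{j=1}^n(y_j-\frac1r)$ and $\eta=1/Q$.

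\subsection{What the Pieces Learn}

Let $x$ be a non-trivial allocation with at most $(r-1)m+c$ cuts, and assume that $\psi(x^t_j)=1$ for all $t$ and $j$. Then each function in~\eqref{eq:G} takes $\eta$-one-sided values on $x^1,\ldots,x^r$.

Call a block {\em clean} if each of its items has exactly two owners. We view the items of a clean block as the edges of a multigraph on the set $[r]$ of pieces.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item At most $e$ blocks are not clean, and at most $e$ loose items are cut.
\item Every piece is the only owner of at least $e+1$ loose items.
\item Every clean block $b$ is a tree. If $t$ is an owner of $j\in b$, and $P$ is the component not containing $t$ after the edge $j$ is deleted, then
\begin{equation}\label{eq:branch}
x^t_j=\frac{|P|}{r}+\sum_{s\in P}\Delta_b(x^s)\qquad\text{and}\qquad\Big|x^t_j-\frac{|P|}r\Big|\leq\frac1{4r}.
\end{equation}
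\end{enumerate}
\end{lemma}

\begin{proof}
In each block, the deficits of the pieces sum to $0$ and are $2\kappa$-one-sided. By~\eqref{eq:zerosum}, $|\Delta_b(x^t)|\leq2r\kappa=\frac1{4r^2}$. Thus every piece holds less than one unit of the block, and all $r-1$ items of the block are cut. This accounts for $(r-1)(m-M-2)$ cuts and leaves at most $e$, which proves Item~1.

Applying~\eqref{eq:zerosum} to the first function in~\eqref{eq:G}, we see that every piece holds at least $n_0/r-r\eta\geq2e+1$ units of loose items. At most $e$ of these units come from cut items, so Item~2 follows.

If $P$ is a connected component of a clean block, then the amount $|P|-\frac{|P|}{r}-\sum_{s\in P}\Delta_b(x^s)$ that its pieces hold in the block is an integer. The sum of the deficits has absolute value at most $\frac1{4r}$, so $|P|=r$. Having $r-1$ edges, the block is a tree. For $P$ as in Item~3, its pieces hold $|P|-1$ whole items of the block and a fraction $1-x^t_j$ of the item $j$. Comparing the two expressions for this amount gives~\eqref{eq:branch}.
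\end{proof}

Since $\sum_\gamma f_\gamma=1$, we can fix a color $\gamma$ with $f_\gamma(x^1)\geq\frac1M$. One-sidedness and~\eqref{eq:Q} imply that
\begin{equation}\label{eq:common}
f_\gamma(x^t)\geq\frac1{4M}\qquad\text{for all }t\in[r].
\end{equation}
Let $\tau_\sigma$ consist of the first $\sigma-1$ profiles of $\gamma$, and let $d_\sigma$ be the degree of its $\sigma$th profile. A {\em $\sigma$-observer} is a pair $(t,z)\in[r]\times\Gamma$ such that $\|z-x^t\|\leq1/Q$ and the history of $z$ starts with $\tau_\sigma$. By~\eqref{eq:common}, for every $t$ there is a point $z$ of color $\gamma$ such that $(t,z)$ is a $\sigma$-observer for all $\sigma$.

For $C\subseteq[r]$, put $x^C=\sum_{t\in C}x^t$. A vector $y\in[0,1]^{n_h}$ {\em represents $C$ with error $\eps$} if $\|y-x^C|_h\|\leq\eps$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:learn}
There are partitions $\calP_1,\ldots,\calP_{r+1}$ of $[r]$ into groups, such that the following holds.
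\begin{enumerate}
\item The groups of $\calP_\sigma$ have size $a(\tau_\sigma)$. For every $\sigma$-observer $(t,z)$, the vector $z^{(\sigma)}$ represents the group of $t$ in $\calP_\sigma$ with error $\rho_\sigma$.
\item For $\sigma\leq r$, every group of $\calP_{\sigma+1}$ is a union of $d_\sigma$ groups of $\calP_\sigma$, and $d_\sigma\geq2$ unless $\calP_\sigma$ has a single group.
\item For $\sigma\leq r$ and every $(\sigma+1)$-observer $(t,z)$, the vectors of $Y_\sigma(z)$ represent, with error $\rho_{\sigma+1}$, the $d_\sigma$ groups of $\calP_\sigma$ that form the group of $t$ in $\calP_{\sigma+1}$. The first vector represents the group of $t$ in $\calP_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The partition $\calP_1$ into singletons satisfies Item~1. We assume Item~1 for some $\sigma\leq r$, and prove Items~2 and~3 for $\sigma$ and Item~1 for $\sigma+1$. Put $\rho=\rho_\sigma$. By a group we mean a group of $\calP_\sigma$, and $C(t)$ denotes the group of $t$. All errors below are at most $\kappa$, by~\eqref{eq:Q}.

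Let $b$ be a block in a bank of $\tau_\sigma$. As $f_{\tau_\sigma}\geq f_\gamma$, it follows from~\eqref{eq:common} that $\omega_b(x^t)$ is a weighted average of $\ell_b(z^{(\sigma)})$ over $\sigma$-observers $(t,z)$. It is therefore within $\rho$ of $\ell_b(x^{C(t)})$, and the numbers $\ell_b(x^{C(t)})-\Delta_b(x^t)$ are $2\rho$-one-sided. They sum to $0$, because every coordinate of $\sum_t x^{C(t)}$ equals $a(\tau_\sigma)$. By~\eqref{eq:zerosum}, their absolute values are at most $2r\rho$. For a non-empty $P\subseteq[r]$, put
\[ \overline x^P=\frac1{|P|}\sum_{s\in P}x^{C(s)}.\]
If $b$ is clean and $t,j,P$ are as in~\eqref{eq:branch}, we obtain
\begin{equation}\label{eq:message}
\Big|x^t_j-\frac{|P|}{r}-|P|\cdot\ell_b(\overline x^P)\Big|\leq2r^2\rho\leq\Lambda\rho.
\end{equation}

On a loose item whose only owner lies in a group $C$, the vector $\overline x^P$ has the value $|P\cap C|/|P|$. Together with Lemma~\ref{lem:blocks}, this has three consequences. First, the loose parts of the sums $x^C$ of distinct groups are at distance $1$, so a vector represents at most one group. Second, $\overline x^P=x^C$ if $P\subseteq C$, and otherwise their loose parts are at distance at least $\frac1r$. Third, a vector within $\kappa$ of a restriction of $\overline x^P$ is pure if and only if $P$ is contained in a group.

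\begin{claim}\label{claim:dec}
Let $\beta_\sigma<h\leq\beta_\sigma+H$ and $\Lambda\rho\leq\eps\leq\Lambda^H\rho$. Suppose that $y\in[0,1]^{n_h}$ represents a group $C$ with error $\eps$, and that $\Dec_h$ uses the bank of $\tau_\sigma$.
\begin{enumerate}
\item[(a)] Every vector of $\Dec_h(y,\eps)$ represents a group with error $\Lambda\eps$.
\item[(b)] If $y'\in[0,1]^{n_h}$ represents $C$ with error $\eps'$, where $\Lambda\eps\leq\eps'\leq\Lambda^H\rho$, then every group represented in $\Dec_h(y,\eps)$ is represented in $\Dec_h(y',\eps')$.
\item[(c)] If there are at least two groups, then there is a choice of $C$ such that for every such $y$, at least two groups are represented in $\Dec_h(y,\eps)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $w\in\Pi_{k,J}(y,\eps)$. At least $2^rn_{h-1}$ items $j\in J$ lie in clean blocks. For each of them, $|x^C_j-\frac kr|\leq k\kappa+3\eps\leq\frac1{4r}$. Thus $x^C_j\notin\{0,1\}$, so exactly one owner $t$ of $j$ lies in $C$, and $x^C_j=x^t_j$. By~\eqref{eq:branch}, the corresponding component $P$ has size $k$. By~\eqref{eq:message},
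\[ k\cdot|\ell_{b(j)}(w)-\ell_{b(j)}(\overline x^P)|\leq2\eps+\eps+\Lambda\rho\leq4\eps.\]
Some set $P$ occurs for at least $n_{h-1}$ of these items, and~\eqref{eq:Vandermonde} gives $\|w-\overline x^P|_{h-1}\|\leq\Lambda\eps$. If $w$ is pure, then $P$ is contained in a group, and $w$ represents this group. Since $y|_{h-1}$ represents $C$, this proves~(a).

We have shown that $\Pi_{k,J}(y,\eps)$ is covered by the closed balls of radius $\Lambda\eps$ around the finitely many points $\overline x^P|_{h-1}$. For a group $C'$, the ball around $x^{C'}|_{h-1}$ is disjoint from the balls with other centers. As the polytope is connected, if it meets this ball then it is contained in it, and $C'$ is then represented in $\Dec_h(y,\eps)$. Now, for $y'$ as in~(b), we have $\Pi_{k,J}(y,\eps)\subseteq\Pi_{k,J}(y',\eps')$, because $2\eps+\eps+\eps'\leq2\eps'$. Applying the last observation to $y'$ and $\eps'$ gives~(b).

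For~(c), note that every clean block has an edge joining two different groups. Choose such an edge, and a component $P$ left by its deletion, with $|P|$ as small as possible. No edge inside $P$ joins different groups, since one of its two sides would be smaller than $P$. Hence $P$ is contained in a group $C'$, and the other end of the chosen edge lies in a group $C\neq C'$. The bank has at least $4^rq_h$ clean blocks, so some pair $(C,P)$ occurs in $q_h$ of them. Let $J$ consist of their chosen edges. By~\eqref{eq:message}, $x^{C'}|_{h-1}\in\Pi_{|P|,J}(y,\eps)$ for every $y$ that represents $C$ with error $\eps$. So both $C$ and $C'$ are represented in $\Dec_h(y,\eps)$.
\end{proof}

Consider now a $(\sigma+1)$-observer $o=(t,z)$ and the lists that it computes in round $\sigma$. By Claim~\ref{claim:dec}(a), every vector of $\calL_{k,i}$ represents a group with error $\Lambda^{k-i+1}\rho$. Let $R_{k,i}(o)\subseteq[r]$ be the union of these groups. It contains $t$. The scan of the list keeps exactly one vector for each represented group. All $(\sigma+1)$-observers obtain the same profile $(d_{k,i})$, and thus
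\begin{equation}\label{eq:regular}
|R_{k,i}(o)|=a(\tau_\sigma)\cdot d_{k,i}\qquad\text{for every }o.
\end{equation}
For levels $i<j<k$ and any two $(\sigma+1)$-observers $o$ and $o'=(s,z')$, we have
\begin{equation}\label{eq:compose}
R_{k,j}(o)\subseteq R_{k,i}(o),\qquad\text{and}\qquad s\in R_{k,j}(o)\ \Longrightarrow\ R_{j,i}(o')\subseteq R_{k,i}(o).
\end{equation}
The first inclusion holds because $\Dec_h$ always lists the restriction of its input. For the second, we show that $R_{j,h}(o')\subseteq R_{k,h}(o)$ for $h=j,j-1,\ldots,i$. For $h=j$, the left-hand side is $C(s)$. The step from $h$ to $h-1$ is Claim~\ref{claim:dec}(b), since $o$ decodes layer $h$ with a tolerance that is $\Lambda^{k-j}$ times that of $o'$.

Taking $o'=o$ in~\eqref{eq:compose} gives $d_{k,i}\geq\max(d_{k,j},d_{j,i})$. If there were no stable triple, we would always have $d_{k,i}>\min(d_{k,j},d_{j,i})$. By induction, this would give $d_{k,i}\geq l+1$ whenever $k-i=2^l$, which is impossible for $l=r$. So the selected pair $(k,i)$ comes from a stable triple $i<j<k$. By~\eqref{eq:regular} and~\eqref{eq:compose}, the sets $R_{k,j}(o)$, $R_{j,i}(o)$, and $R_{k,i}(o)$ coincide, and we denote them by $R(o)$. Furthermore, if $o'=(s,z')$ and $s\in R(o)$, then $R(o')\subseteq R(o)$, and equality holds by~\eqref{eq:regular}. Since every piece has an observer, any two of the sets $R(o)$ are equal or disjoint, and they cover $[r]$. Let $\calP_{\sigma+1}$ be the partition that they form.

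Each set $R(o)$ is a union of $d_{k,i}=d_\sigma$ groups. If there are at least two groups, Claim~\ref{claim:dec}(c) shows that $d_{k,k-1}\geq2$, so $d_\sigma\geq2$. This proves Item~2. The list $Y_\sigma(z)$ represents the groups in $R(o)$, once each and starting with $C(t)$, with error $\Lambda^{H+1}\rho$. This proves Item~3. Finally, $z^{(\sigma+1)}$ represents $R(o)$ with error $r\Lambda^{H+1}\rho\leq\rho_{\sigma+1}$, which proves Item~1 for $\sigma+1$.
\end{proof}

\subsection{Finding a Bad Element}

We can now combine Lemmas~\ref{lem:F} and~\ref{lem:learn}.

\begin{proof}[Proof of Theorem~\ref{thm:items}]
For Item~1, let $k$ be a bad element, and put $\theta=(k+\frac12)/(rN)$. View $[0,1]$ as a circle, and cut it into $r$ equal arcs at the points $\frac\theta n+\frac tr$ for $0\leq t<r$. As $n\geq2r$, each arc holds a fraction $s$ of the item in which it ends, with $\{rs\}=r\theta$, and therefore $\psi(s)=0$. Hence $g$ and all the functions $G_i$ vanish on every piece, and all values equal $\frac12$.

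For Item~2, let $x$ be a non-trivial allocation with at most $(r-1)m+c$ cuts. If $\psi(x^t_j)<1$ for some $t$ and $j$, then $k(x^t_j)$ is bad. Otherwise, run the algorithm of Lemma~\ref{lem:F} on every separated $p$-tuple of vectors of the form $x^C|_0$ with $C\subseteq[r]$. The number of these tuples is a constant. Suppose for contradiction that no bad element is found.

By Lemma~\ref{lem:learn}, the size of the groups at least doubles in every round until it reaches $r$. Hence $d_1\cdots d_r=r$, and there is a first round $\sigma$ such that $p$ divides $d=d_\sigma$. Let $\calC$ be the set of the $d$ groups of $\calP_\sigma$ that form some group of $\calP_{\sigma+1}$. For an injection $\alpha:\Z_p\to\calC$, put
\[ \Phi(\alpha)=F\big(x^{\alpha(0)}|_0,\ldots,x^{\alpha(p-1)}|_0\big).\]
For each $C\in\calC$, choose an observer $(t,z)$ with $t\in C$ and $z$ of color $\gamma$. By Item~3 of Lemma~\ref{lem:learn}, the list $Y_\sigma(z)$ defines a bijection $\zeta_C:[d]\to\calC$ with $\zeta_C(1)=C$. By Lemma~\ref{lem:F} and~\eqref{eq:Q}, the value of $F$ that $z$ computes for an injection $\iota:\Z_p\to[d]$ is within $\frac1{2D}$ of $\Phi(\zeta_C\circ\iota)$. All the chosen points have the same table, so
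\[ \dist\big(\Phi(\zeta_C\circ\iota),\Phi(\zeta_{C'}\circ\iota)\big)\leq\frac2D\qquad\text{for all $C,C'\in\calC$ and all $\iota$}.\]

Fix $C_0\in\calC$, and consider the permutations $h_C=\zeta_C\circ\zeta_{C_0}^{-1}$ of $\calC$. They satisfy $\dist(\Phi(h_C\circ\alpha),\Phi(\alpha))\leq2/D$ for every $\alpha$. As $h_C(C_0)=C$, they generate a transitive permutation group. Its order is divisible by $d$, so by Cauchy's theorem it has an element $h$ of order $p$. This element is a product of at most $r!$ generators, and thus
\[ \dist\big(\Phi(h\circ\alpha),\Phi(\alpha)\big)\leq\frac{2\cdot r!}{D}<\frac1p\qquad\text{for every }\alpha.\]
On the other hand, take $C\in\calC$ that is not fixed by $h$, and let $\alpha(a)=h^a(C)$ for $a\in\Z_p$. Then $\alpha$ is injective and $(h\circ\alpha)(a)=\alpha(a+1)$. By Item~1 of Lemma~\ref{lem:F}, $\Phi(h\circ\alpha)=\Phi(\alpha)-\frac1p$, a contradiction.
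\end{proof}

\section{Non-Trivial Consensus Division lies in \texorpdfstring{$\PPAk{p}$}{PPA-p}}\label{sec:member}

The membership of consensus division in $\PPAk{p}$ is proved in~\cite{FHSZ21} for probability measures. We check here that their argument covers Definition~\ref{def:CD}. Let $S_W$ be the tree with center $0$ and $p$ legs $(a,1),\ldots,(a,W)$, one for each $a\in\Z_p$. The group $\Z_p$ acts on $S_W$ and on $\Z_p\times[m]$ by shifting $a$. We use the following consequence of the result of~\cite{FHSZ21} on the $\Z_p$-star Tucker lemma.

\begin{theorem}[\cite{FHSZ21}]\label{thm:star}
For every prime $p$, the following problem lies in $\PPAk{p}$. The input consists of integers $m$ and $W$, the latter in binary, and a circuit that labels $S_W^{(p-1)m}$ by $\Z_p\times[m]$, equivariantly on the points that have a leaf as a coordinate. The goal is to find $p$ points, pairwise at distance at most $1$ in every coordinate, whose labels are $(0,i),\ldots,(p-1,i)$ for some $i$.
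\end{theorem}

\begin{lemma}\label{lem:member}
For every prime $p$, the $\CD{p}{1}$ problem lies in $\PPAk{p}$.
\end{lemma}

\begin{proof}
Take $W>L(p-1)m$, and index the pieces by $\Z_p$. A point of $S_W^{(p-1)m}$ defines a partition with at most $(p-1)m$ cuts: start with the whole interval in piece $0$, scan the coordinates in order, and for each coordinate $(a,j)$ move $[0,j/W]$ to piece $a$. This rule is equivariant on the points that have a leaf as a coordinate.

To label a point, evaluate all valuations on its pieces, written in a canonical form. If the partition is non-trivial, or if the time bound or the normalization is violated, call the point {\em final}, and label it $(a,1)$, where $a$ is the piece containing $(0,1/W)$. Otherwise, let $i$ be the first agent that assigns both of the values $0$ and $1$. The pieces of value $1$ form a non-empty proper subset of $\Z_p$. Since $\Z_p$ acts freely on such subsets, there is an equivariant rule that selects a member $a$ from each of them. Label the point $(a,i)$.

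Consider $p$ points as in Theorem~\ref{thm:star}. If one of them is final, we are done. Otherwise, $v_i$ gives the value $0$ to some piece $a$ at the first point, and the value $1$ to piece $a$ at the point labeled $(a,i)$. These two sets differ in measure at most $(p-1)m/W$, so they violate the Lipschitz condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:items} and~\eqref{eq:interval}, the problem is $\PPAk{p}$-hard for every prime divisor $p$ of $r$, and hence $\PPAk{r}$-hard. For a prime $r$, membership follows from Lemma~\ref{lem:member}, because allowing additional cuts only enlarges the set of solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Splitting necklaces. {\em Adv. Math.}, 63(3):247--253, 1987.

\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. {\em Trans. Amer. Math. Soc.}, 298(1):359--370, 1986.

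\bibitem{AG} N.~Alon and A.~Graur. Efficient splitting of necklaces. In {\em Proc. ICALP}, 2021.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd. On the construction of periodic maps without fixed points. {\em Proc. Amer. Math. Soc.}, 10:354--360, 1959.

\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Constant inapproximability for PPA. In {\em Proc. STOC}, 2022.

\bibitem{DFH} A.~Deligkas, A.~Filos-Ratsikas, and A.~Hollender. Two's company, three's a crowd: Consensus-halving for a constant number of agents. {\em Artif. Intell.}, 313, 2022.

\bibitem{FG} A.~Filos-Ratsikas and P.~W.~Goldberg. Consensus halving is PPA-complete. In {\em Proc. STOC}, 2018.

\bibitem{FHSZ21} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, and M.~Zampetakis. A topological characterization of modulo-$p$ arguments and implications for necklace splitting. In {\em Proc. SODA}, 2021. arXiv:2003.11974.

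\bibitem{FHSZ23} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, and M.~Zampetakis. Consensus-halving: Does it ever get easier? {\em SIAM J. Comput.}, 52(2), 2023.

\bibitem{GHIMS} P.~W.~Goldberg, A.~Hollender, A.~Igarashi, P.~Manurangsi, and W.~Suksompong. Consensus halving for sets of items. In {\em Proc. WINE}, 2020.

\bibitem{GKSZ} M.~G\"o\"os, P.~Kamath, K.~Sotiraki, and M.~Zampetakis. On the complexity of modulo-$q$ arguments and the Chevalley--Warning theorem. In {\em Proc. CCC}, 2020.

\bibitem{Haviv} I.~Haviv. The chromatic number of Kneser hypergraphs via consensus division. In {\em Proc. ITCS}, 2024. arXiv:2311.09016.

\bibitem{Hollender} A.~Hollender. The classes PPA-$k$: Existence from arguments modulo $k$. {\em Theor. Comput. Sci.}, 885:15--29, 2021.

\bibitem{Kriz} I.~\kriz. Equivariant cohomology and lower bounds for chromatic numbers. {\em Trans. Amer. Math. Soc.}, 333(2):567--577, 1992.

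\bibitem{LXY} Z.~Liu, J.~Xing, and Y.~Yan. The PPA-hardness threshold for consensus halving. arXiv:2612.46886.

\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. {\em J. Combin. Theory Ser. A}, 25(3):319--324, 1978.

\bibitem{Papa} C.~H.~Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. {\em J. Comput. Syst. Sci.}, 48(3):498--532, 1994.

\bibitem{SS} F.~W.~Simmons and F.~E.~Su. Consensus-halving via theorems of Borsuk--Ulam and Tucker. {\em Math. Social Sci.}, 45(1):15--25, 2003.

\end{thebibliography}

\end{document}
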